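\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\M}{\mathbb{R}^{N\times m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\n}{\nabla_{\mathbf a}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Mixed-smoothness regularity by blow-up]{A short proof of partial regularity for mixed-smoothness variational integrals}
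\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the partial regularity theorem of Kristensen, Prosinski and Strong for minimizers of $\ba$-quasiconvex integrals. One blow-up and a Liouville theorem replace the Caccioppoli inequality, the harmonic approximation and the linear estimates. The same proof covers subquadratic growth.
\end{abstract}

\keywords{Quasiconvexity, partial regularity, mixed smoothness, blow-up, Liouville theorem}

\maketitle

\section{Introduction}

Continuum models of pantographic sheets \cite{EDBS} involve energies such as $\int(|\p_1v|^2+|\p_2^2v|^2)\dd x$, in which the order of differentiation depends on the direction. The nonlinear counterparts of these energies have the following form. Fix a vector $\ba=(a_1,\dots,a_n)$ of positive integers, let $\HH$ be the set of multi-indices $\alpha$ with $\sum_i\alpha_i/a_i=1$, and let $m$ be its cardinality. The $\ba$-gradient of a map $v\colon\Omega\to\RN$ on an open set $\Omega\subset\Rn$ is the $N\times m$ matrix $\n v$ with columns $\p^\alpha v$, $\alpha\in\HH$. We study
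\[
\mathfrak F[v]=\int_\Omega F(\n v)\dd x .
\]
The relevant convexity notion was introduced in \cite{KSW}, and the existence theory was developed in \cite{Pros}. An integrand $F\colon\M\to\R$ is called $\ba$-quasiconvex at $z_0$ if
\[
\int_{\Rn}\bigl(F(z_0+\n\phi)-F(z_0)\bigr)\dd x\ge0\qquad\text{for all }\phi\in\CC_c^\infty(\Rn,\RN).
\]
Throughout the paper $1<p<\infty$, $V(z)=V_p(z)=(1+|z|^2)^{p/2}-1$, and $F\in\CC^2(\M)$ satisfies:
\begin{enumerate}[(H1)]
\item $|F(z)|\le L(1+|z|^p)$;
\item $|F'(z)|\le L(1+|z|^{p-1})$;
\item for each $M>0$ there is $l_M>0$ such that $F-l_MV$ is $\ba$-quasiconvex at every $z_0$ with $|z_0|\le M$.
\end{enumerate}
A map $u\in\WW^{\ba,p}_\loc(\Omega,\RN)$ is a local minimizer if $\int_UF(\n u)\dd x\le\int_UF(\n u+\n\phi)\dd x$ for all open $U\Subset\Omega$ and all $\phi\in\WW_0^{\ba,p}(U,\RN)$. These spaces, the metric $\delta_\ba$ and the boxes $Q_R$ are defined in Section~\ref{sec:prelim}.

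For the ordinary gradient, partial regularity of minimizers is due to Evans \cite{Evans}, with extensions in \cite{AF,CFM}. In the mixed-smoothness setting Kristensen, Prosinski and Strong \cite[Theorem 1.2]{KPS} recently obtained the following theorem for $p\ge2$, deferring the range $1<p<2$ to later work.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, assume \textup{(H1)--(H3)}, and let $u\in\WW^{\ba,p}_\loc(\Omega,\RN)$ be a local minimizer of $\mathfrak F$. Denote by $\Reg(u)$ the open set of points having a neighbourhood on which $\n u$ is of class $\CC^{0,\theta}_{\delta_\ba}$ for every $\theta\in(0,1)$. Then $\Omega\setminus\Reg(u)=\Sing_1(u)\cup\Sing_2(u)$, where
\begin{align*}
\Sing_1(u)&=\Bigl\{x\in\Omega:\ \liminf_{R\searrow0}\fint_{Q_R(x)}V\bigl(\n u-(\n u)_{Q_R(x)}\bigr)\dd y>0\Bigr\},\\
\Sing_2(u)&=\Bigl\{x\in\Omega:\ \limsup_{R\searrow0}\bigl|(\n u)_{Q_R(x)}\bigr|=\infty\Bigr\},
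\end{align*}
and this set has Lebesgue measure zero. In particular, for every $\theta\in(0,1)$ and every $j$, the map $\n u$ is locally H\"older continuous on $\Reg(u)$ in the direction $x_j$ with exponent $\theta a_j/\max_ia_i$.
\end{theorem}

The proof in \cite{KPS}, the only one known to us, combines a Caccioppoli inequality with a direct harmonic approximation of the kind used in \cite{GK,BGIK}, and then iterates an excess improvement. It needs anisotropic Poincar\'e and Sobolev inequalities, Giusti's decay estimates for quasielliptic equations \cite{Giusti}, and $\LL^p$ estimates for the Dirichlet problem on a box, obtained by interpolation.

We use none of these tools. Instead we blow up at the first dyadic scale at which the desired decay of the excess fails. The decay holds at all larger scales, so the weak limit of the rescaled $\ba$-gradients is defined on the whole of $\Rn$ and grows sublinearly. It solves a linear system with constant coefficients, and the Fourier transform shows that it vanishes. It remains to see that weak convergence \emph{to zero} forces strong convergence, and this takes one cut-off argument. Apart from basic real analysis and distribution theory, the only result we quote is Lebesgue's differentiation theorem.

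The ingredients have well-known sources. Blow-up was applied to quasiconvex integrals in \cite{Evans,AF}, and Evans and Gariepy \cite{EG} showed that the Caccioppoli inequality can be traded for strong convergence of the blow-up sequence. Deriving H\"older estimates from a Liouville theorem is Simon's scaling method \cite{Simon}; see also Serra \cite{Serra} for blow-ups with controlled growth. Lemma~\ref{lem:kernel} is a case of the integral representations of \cite{BIN}, which are used in \cite[Section 5.1]{KPS} for a different purpose. Lemma~\ref{lem:quasimin} is a variant of the first step in Evans' proof of the Caccioppoli inequality, stated as quasiminimality in the sense of \cite{GG}. We also borrow Van Hove's Fourier argument \cite{VH}, De Giorgi's averaging over shells \cite{DG} and Campanato's telescoping of means \cite{Camp}. Our contribution is to combine them so that no estimate for solutions of linear systems and no embedding theorem is needed.

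\subsection{Notation}
We write $(g)_B=\fint_Bg\dd x$ for the mean of $g$ over $B$, and $g_\alpha$ for the column of index $\alpha\in\HH$ of an $\M$-valued map $g$. The dot denotes the bilinear Euclidean product of vectors or matrices, and $\n^*g=\sum_{\alpha\in\HH}(-1)^{|\alpha|}\p^\alpha g_\alpha$. The function $V$ is defined by the same formula on every Euclidean space. Constants $C$ may change from line to line and may depend on $n,N,p,\ba,F$ and on the parameters $M,\theta$ when these are present. Further dependence is shown by a subscript.

\section{Preliminary results}\label{sec:prelim}

\subsection{Anisotropic scaling}
Put
\[
A=\max_ia_i,\qquad d_i=A/a_i\ge1,\qquad D=\sum_id_i,\qquad[\gamma]=\sum_id_i\gamma_i,
\]
so that $\HH=\{\alpha:[\alpha]=A\}$. The space $\WW^{\ba,p}(U)$ consists of the maps with $\p^\gamma v\in\LL^p(U)$ whenever $[\gamma]\le A$, and $\WW_0^{\ba,p}(U)$ is the closure of $\CC_c^\infty(U)$ in it. By mollification, $\WW_0^{\ba,p}(U)$ contains all compactly supported elements of $\WW^{\ba,p}(U)$. For bounded $U$ and $\phi\in\WW^{\ba,p}_0(U)$ we have $\int_U\n\phi\dd x=0$.

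H\"older spaces are taken with respect to the metric $\delta_\ba(x,y)=\max_i|x_i-y_i|^{1/d_i}$. Its open balls $B_r(x)$ are boxes of measure $2^nr^D$, and $Q_R(x):=B_{R^{1/A}}(x)$. We write $B_r=B_r(0)$, so $B_1=(-1,1)^n$. Since Lebesgue measure is doubling for $\delta_\ba$, the differentiation theorem \cite[Chapter 1]{Hei} gives, for $g\in\LL^p_\loc$,
\begin{equation}\label{eq:lebesgue}
\lim_{r\searrow0}\fint_{B_r(x)}|g-g(x)|^p\dd y=0\qquad\text{for almost every }x.
\end{equation}

Let $r\circ y=(r^{d_1}y_1,\dots,r^{d_n}y_n)$. The map $y\mapsto r^{-A}u(x+r\circ y)$ has $\ba$-gradient $(\n u)(x+r\circ y)$, and it is a local minimizer if $u$ is. Finally, because derivatives commute, any field of the form $w=\n u-z_0$ with $z_0$ constant satisfies
\begin{equation}\label{eq:curl}
\n w_\beta=\p^\beta w\qquad\text{for all }\beta\in\HH
\end{equation}
in the sense of distributions.

\subsection{A convolution identity}
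All that we need from the theory of anisotropic Sobolev spaces is the following decomposition of the Dirac mass $\delta_0$.

\begin{lemma}\label{lem:kernel}
There are $\Phi\in\CC_c^\infty(B_1)$ and functions $K_1,\dots,K_n$ with compact support in $B_1$ such that
\[
\delta_0=\Phi+\sum_{i=1}^n\p_i^{a_i}K_i\qquad\text{and}\qquad\p^\gamma K_i\in\LL^1(\Rn)\ \text{ whenever }[\gamma]<A.
\]
\end{lemma}

\begin{proof}
Choose $\varphi\in\CC_c^\infty(-1,1)$ with $\int\varphi\dd s=1$ and $\int s^j\varphi\dd s=0$ for $1\le j\le A$. This is possible because the moments are linearly independent functionals. The moments of $(s\varphi)'$ of orders $0,\dots,A$ vanish, so $(s\varphi)'$ is the $a_i$-th derivative of a function in $\CC_c^\infty(-1,1)$. Hence $\Phi(x)=\prod_i\varphi(x_i)$ satisfies $\p_i(x_i\Phi)=\p_i^{a_i}\Psi_i$ for some $\Psi_i\in\CC_c^\infty(B_1)$.

Write $g_t(x)=t^{-D}g(t^{-1}\circ x)$. Then $\p^\gamma(g_t)=t^{-[\gamma]}(\p^\gamma g)_t$, and therefore
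\[
-\frac{\p}{\p t}\Phi_t=\frac1t\sum_id_i\bigl(\p_i(x_i\Phi)\bigr)_t=\sum_i\p_i^{a_i}\bigl(d_i\,t^{A-1}(\Psi_i)_t\bigr).
\]
As $\Phi_t\to\delta_0$ when $t\searrow0$, integration over $(0,1)$ gives the identity with $K_i=d_i\int_0^1t^{A-1}(\Psi_i)_t\dd t$. The $\LL^1$ norm of $\p^\gamma\bigl(t^{A-1}(\Psi_i)_t\bigr)$ is $t^{A-1-[\gamma]}\|\p^\gamma\Psi_i\|_{\LL^1}$, which is integrable over $(0,1)$ if $[\gamma]<A$.
\end{proof}

\section{Linear theory}

The linear theory consists of one Liouville theorem.

\begin{lemma}\label{lem:liouville}
Let $T$ be a symmetric linear map of $\M$ such that, for some $\nu>0$,
\begin{equation}\label{eq:elliptic}
\int_{\Rn}T\n\phi\cdot\n\phi\dd x\ge\nu\int_{\Rn}|\n\phi|^2\dd x\qquad\text{for all }\phi\in\CC_c^\infty(\Rn,\RN).
\end{equation}
Suppose that $w\in\LL^1_\loc(\Rn,\M)$ satisfies \eqref{eq:curl} and $\n^*Tw=0$, and that $\fint_{B_{2^i}}|w|\dd x\le C2^{\theta i}$ for some $\theta<1$ and all integers $i\ge1$. Then $w$ is constant.
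\end{lemma}

\begin{proof}
Let $s(\xi)=((\mathrm i\xi)^\alpha)_{\alpha\in\HH}$, and let $P(\xi)$ be the $N\times N$ symbol of $\n^*T\n$. Thus $P(\xi)b\cdot\bar b=T(b\otimes s(\xi))\cdot\overline{b\otimes s(\xi)}$ for $b\in\mathbb C^N$. By density, \eqref{eq:elliptic} holds for Schwartz maps. Apply it to the real and imaginary parts of the map $\phi$ with $\widehat\phi=\chi b$, where $\chi\in\CC_c^\infty(\Rn,\R)$, and add. Plancherel's theorem gives
\[
\int_{\Rn}\chi^2\bigl(P(\xi)b\cdot\bar b-\nu|s(\xi)|^2|b|^2\bigr)\dd\xi\ge0 .
\]
As $\chi$ is arbitrary, the bracket is nonnegative everywhere. The numbers $(\mathrm i\xi_j)^{a_j}$ are among the entries of $s(\xi)$, so $P(\xi)$ is invertible for $\xi\ne0$.

The growth bound makes $w$ a tempered distribution. By \eqref{eq:curl}, each column satisfies $\n^*T\n w_\beta=\p^\beta\n^*Tw=0$, that is, $P\widehat{w_\beta}=0$. So $\widehat w$ is supported at the origin, and $w=\sum_\gamma c_\gamma x^\gamma$ is a polynomial. All norms on polynomials of bounded degree are equivalent. Applied to $x\mapsto w(r\circ x)$ with $r=2^i$, this gives
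\[
|c_\gamma|\,r^{[\gamma]}\le C_w\fint_{B_r}|w|\dd x\le C_wr^\theta .
\]
For $\gamma\ne0$ we have $[\gamma]\ge1>\theta$, and hence $c_\gamma=0$.
\end{proof}

\section{Auxiliary lemmas}

The function $V$ is convex and increasing in $|z|$. It is comparable to $|z|^2$ for $|z|\le1$ and to $|z|^p$ for $|z|\ge1$. Consequently $V(\kappa z)\le C_\kappa V(z)$ and $V(y+z)\le C(V(y)+V(z))$, which we use without comment, and
\begin{equation}\label{eq:Vq}
|z/\lambda|^q\le1+C\lambda^{-2}V(z)\qquad\text{for }0<\lambda\le1,\quad q:=\min\{2,p\}.
\end{equation}
For boxes $B\subset B'$ and constant $z$, Jensen's inequality also gives
\begin{gather}
\fint_BV\bigl(g-(g)_B\bigr)\dd x\le C\frac{|B'|}{|B|}\fint_{B'}V(g-z)\dd x,\label{eq:Vmean}\\
\fint_B|g|\dd x\le C\Bigl(\fint_BV(g)\dd x\Bigr)^{1/2}\qquad\text{if }\fint_BV(g)\dd x\le1.\label{eq:VL1}
\end{gather}
We denote the shifted integrand by $F_{z_0}(z)=F(z_0+z)-F(z_0)-F'(z_0)\cdot z$.

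\begin{lemma}\label{lem:shift}
Let $|z_0|\le M$ and $G=F_{z_0}$. For all $\sigma>0$ and $y,z\in\M$:
\begin{enumerate}[\upshape(i)]
\item $|G(z)|+|z||G'(z)|\le CV(z)$;
\item $|G'(z)-F''(z_0)z|\le\sigma|z|+C_\sigma V(z)$;
\item $|G(y+z)-G(y)|\le\sigma V(y)+C_\sigma V(z)$;
\item $\int_UV(\n\phi)\dd x\le C\int_UG(\n\phi)\dd x$ for all bounded open $U$ and $\phi\in\WW_0^{\ba,p}(U,\RN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Taylor's formula for $|z|\le1$, and (H1), (H2) for $|z|\ge1$.

(ii) Since $F''$ is uniformly continuous on bounded sets, there is $\rho>0$, independent of $z_0$, such that the left-hand side is at most $\sigma|z|$ for $|z|\le\rho$. For $|z|\ge\rho$ it is at most $C_\rho V(z)$, by (i).

(iii) Let $0<\rho\le\frac12$. If $|z|<\rho|y|$, then (i) gives $|G'|\le CV(y)/|y|$ on the segment from $y$ to $y+z$, so the left-hand side is at most $C\rho V(y)$. If $|z|\ge\rho|y|$, then (i) gives $|G(y+z)|+|G(y)|\le C_\rho V(z)$. Choose $\rho$ so that $C\rho\le\sigma$.

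(iv) We have $V(z)\le C\bigl(V(z_0+z)-V(z_0)-V'(z_0)\cdot z\bigr)$. For large $|z|$ this holds because $p>1$, and on bounded sets it holds because $V''$ is continuous and positive definite. Since $\int\n\phi\dd x=0$, the claim for test functions now follows from (H3). The general case follows by density, as $|G|+V\le C(1+|\cdot|^p)$.
\end{proof}

\begin{lemma}\label{lem:quasimin}
Let $u$ be a local minimizer, $|z_0|\le M$ and $w=\n u-z_0$. Then, for all open $U\Subset\Omega$ and $\phi\in\WW_0^{\ba,p}(U,\RN)$,
\[
\int_UV(w)\dd x\le C\int_UV(w-\n\phi)\dd x .
\]
\end{lemma}

\begin{proof}
With $G=F_{z_0}$, minimality reads $\int_UG(w)\dd x\le\int_UG(w-\n\phi)\dd x$. By parts (iv), (iii) and (i) of Lemma~\ref{lem:shift},
\begin{align*}
\int_UV(\n\phi)\dd x&\le C\int_U\bigl(G(\n\phi)-G(w)+G(w-\n\phi)\bigr)\dd x\\
&\le C\sigma\int_UV(\n\phi)\dd x+C_\sigma\int_UV(w-\n\phi)\dd x .
\end{align*}
Take $\sigma$ small, absorb the first term, and use $V(w)\le C\bigl(V(\n\phi)+V(w-\n\phi)\bigr)$.
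\end{proof}

\section{Blow-up and partial regularity}

We first show that a sequence of minimizers which tends to zero weakly does so strongly.

\begin{prop}\label{prop:strong}
Let $u_k$ be local minimizers on open sets containing $\overline{B_4}$, let $|z_k|\le M$ and $0<\lambda_k\le1$, and put $w_k=\n u_k-z_k$. Suppose that $w_k/\lambda_k\rightharpoonup0$ weakly in $\LL^1(B_4)$ and that $\int_{B_4}V(w_k)\dd x\le\Lambda\lambda_k^2$ for a constant $\Lambda$. Then
\[
\lambda_k^{-2}\int_{B_1}V(w_k)\dd x\to0 .
\]
\end{prop}

\begin{proof}
Call a sequence $(g_k)$ \emph{negligible} if $\lambda_k^{-2}\int_{B_3}V(g_k)\dd x\to0$. This property is preserved by sums and by multiplication with a fixed bounded function. All convolutions below are considered on $B_3$; note that $B_3+B_1\subset B_4$.

\emph{Step 1: $K*w_k$ is negligible for every $K\in\LL^1(B_1)$.} Given $\sigma\in(0,1)$, write $K=K'+K''$ with $K'\in\CC_c^\infty(B_1)$ and $\|K''\|_{\LL^1}\le\sigma$. By weak convergence, $K'*w_k/\lambda_k$ is uniformly bounded and tends to zero pointwise. Since $V$ is comparable to $|\cdot|^2$ on bounded sets, $K'*w_k$ is negligible by dominated convergence. The measure $|K''|\dd x$ has mass at most one and $V(0)=0$, so Jensen's inequality gives $V(K''*w_k)\le|K''|*V(w_k)$. Hence
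\[
\limsup_{k\to\infty}\lambda_k^{-2}\int_{B_3}V(K*w_k)\dd x\le C\sigma\Lambda,
\]
and we let $\sigma\searrow0$.

\emph{Step 2: cut-off.} With the kernels of Lemma~\ref{lem:kernel}, define
\[
\psi_k=\sum_{i=1}^nK_i*(w_k)_{a_ie_i},
\]
where $a_ie_i\in\HH$ is the multi-index of $\p_i^{a_i}$. By \eqref{eq:curl},
\[
\n\psi_k=\sum_iK_i*\p_i^{a_i}w_k=w_k-\Phi*w_k,\qquad
\p^\gamma\psi_k=\sum_i(\p^\gamma K_i)*(w_k)_{a_ie_i}\quad\text{for }[\gamma]<A .
\]
Thus $\psi_k\in\WW^{\ba,p}(B_3)$, and by Step 1 the sequences $\n\psi_k-w_k$ and $\p^\gamma\psi_k$, $[\gamma]<A$, are negligible. Fix $1\le r<s\le2$ and $\eta\in\CC_c^\infty(B_s,[0,1])$ with $\eta=1$ on $B_r$. Apart from $\eta\n\psi_k$, the Leibniz expansion of $\n(\eta\psi_k)$ involves only derivatives $\p^\gamma\psi_k$ with $[\gamma]<A$. Therefore $w_k-\n(\eta\psi_k)$ differs from $(1-\eta)w_k$ by a negligible sequence. Lemma~\ref{lem:quasimin} with $U=B_s$ and $\phi=\eta\psi_k$ yields
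\[
\int_{B_1}V(w_k)\dd x\le C\int_{B_s\setminus B_r}V(w_k)\dd x+o(\lambda_k^2)\qquad\text{as }k\to\infty,
\]
with $C$ independent of $r$ and $s$. Summing over $\ell$ disjoint shells $B_s\setminus B_r$ in $B_2\setminus B_1$, we obtain $\limsup_k\lambda_k^{-2}\int_{B_1}V(w_k)\dd x\le C\Lambda/\ell$. Let $\ell\to\infty$.
\end{proof}

Define the excess by
\[
E(x,r)=\fint_{B_r(x)}V\bigl(\n u-(\n u)_{B_r(x)}\bigr)\dd y .
\]
We prove its decay at all dyadic scales at once.

\begin{theorem}\label{thm:decay}
For all $M>0$ and $\theta\in(0,1)$ there is $\ep\in(0,1)$ with the following property. If $u$ is a local minimizer on an open set $\Omega$, if $B_R(x)\Subset\Omega$, and if
\begin{equation}\label{eq:small}
|(\n u)_{B_R(x)}|<M,\qquad E(x,R)<\ep^3,
\end{equation}
then $E(x,2^{-j}R)\le\ep^24^{-\theta j}$ for all integers $j\ge0$.
\end{theorem}

\begin{proof}
Suppose not. Then for each $\ep_k=1/k$, $k\ge2$, some local minimizer $u_k$ satisfies \eqref{eq:small} on some box but violates the conclusion. Let $J_k\ge1$ be the least $j$ for which it does so. After translating and rescaling, we may assume that the box is $B_{2^{J_k}}$. Put $\lambda_k=\ep_k2^{-\theta J_k}$, and let $E_k(r)$ be the excess of $u_k$ on $B_r$. By the choice of $J_k$,
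\begin{equation}\label{eq:first}
E_k(1)>\lambda_k^2,\qquad E_k(2^i)\le\lambda_k^24^{\theta i}\le\ep_k^2\quad\text{for }1\le i\le J_k .
\end{equation}
By \eqref{eq:Vmean} and \eqref{eq:small}, $\ep_k^24^{-\theta J_k}<E_k(1)\le C2^{DJ_k}\ep_k^3$. Hence $J_k\to\infty$.

\emph{Step 1: the limit.} Let $z_{k,i}=(\n u_k)_{B_{2^i}}$, $z_k=z_{k,0}$ and $w_k=\n u_k-z_k$. For $1\le i\le J_k$, \eqref{eq:VL1} and \eqref{eq:first} give
\[
|z_{k,i}-z_{k,i-1}|\le2^D\fint_{B_{2^i}}|\n u_k-z_{k,i}|\dd x\le C\lambda_k2^{\theta i}.
\]
Summing the geometric series, we find $|z_{k,i}-z_k|\le C\lambda_k2^{\theta i}\le C\ep_k$. Taking $i=J_k$ shows that $|z_k|\le M+1$ for large $k$. Together with \eqref{eq:first}, these bounds also give
\begin{equation}\label{eq:growth}
\fint_{B_{2^i}}|w_k|\dd x\le C\lambda_k2^{\theta i},\qquad
\fint_{B_{2^i}}V(w_k)\dd x\le C\lambda_k^24^{\theta i}\qquad(1\le i\le J_k).
\end{equation}
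By \eqref{eq:Vq}, $w_k/\lambda_k$ is bounded in $\LL^q(B_{2^i})$ for each fixed $i$, and $q>1$. Along a subsequence, $z_k\to z_\infty$ and $w_k/\lambda_k\rightharpoonup w$ weakly in $\LL^q_\loc(\Rn)$. The limit satisfies \eqref{eq:curl}, has $(w)_{B_1}=0$, and obeys $\fint_{B_{2^i}}|w|\dd x\le C2^{\theta i}$ for all $i\ge1$.

\emph{Step 2: the limit vanishes.} Let $T=F''(z_\infty)$ and $\phi\in\CC_c^\infty(\Rn,\RN)$. Apply Lemma~\ref{lem:shift}(iv) at $z_\infty$ to $t\phi$, divide by $t^2$ and let $t\to0$. This proves \eqref{eq:elliptic}.

Next, (H2) allows us to differentiate the energy of $u_k+t\phi$ at $t=0$, so $\int F_{z_k}'(w_k)\cdot\n\phi\dd x=0$ for large $k$. By Lemma~\ref{lem:shift}(ii) and \eqref{eq:growth}, for every $\sigma>0$,
\[
\Bigl|\int F''(z_k)\frac{w_k}{\lambda_k}\cdot\n\phi\dd x\Bigr|
\le\frac1{\lambda_k}\int\bigl(\sigma|w_k|+C_\sigma V(w_k)\bigr)|\n\phi|\dd x
\le C_\phi(\sigma+C_\sigma\lambda_k).
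\]
Letting $k\to\infty$ and then $\sigma\searrow0$, we obtain $\n^*Tw=0$. By Lemma~\ref{lem:liouville}, $w$ is constant. Since $(w)_{B_1}=0$, it is zero.

Proposition~\ref{prop:strong} now gives $E_k(1)=\fint_{B_1}V(w_k)\dd x=o(\lambda_k^2)$, which contradicts \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $g=\n u$ and $\Omega_0=\Omega\setminus(\Sing_1(u)\cup\Sing_2(u))$. By \eqref{eq:lebesgue}, \eqref{eq:Vmean} and the bound $V(z)\le C(|z|+|z|^p)$, almost every point of $\Omega$ lies in $\Omega_0$.

Fix $x_0\in\Omega_0$ and $\theta\in(0,1)$. Choose $M>\limsup_{r\searrow0}|(g)_{B_r(x_0)}|$, and let $\ep$ be given by Theorem~\ref{thm:decay}. There is $R>0$ such that $B_{2R}(x_0)\Subset\Omega$ and \eqref{eq:small} holds at $x_0$. Both quantities in \eqref{eq:small} are continuous in the centre, so \eqref{eq:small} holds at every $x\in B_\rho(x_0)$ for some $\rho\in(0,R/4]$. Put $r_j=2^{-j}R$ and $\mu_j(x)=(g)_{B_{r_j}(x)}$. If $x,y\in B_\rho(x_0)$ and $\delta_\ba(x,y)<r_{j+1}$, then $B_{r_{j+1}}(y)\subset B_{r_j}(x)$. Theorem~\ref{thm:decay} and \eqref{eq:VL1} therefore give
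\begin{equation}\label{eq:chain}
|\mu_{j+1}(y)-\mu_j(x)|\le2^D\fint_{B_{r_j}(x)}|g-\mu_j(x)|\le C2^{-\theta j}.
\end{equation}
Taking $y=x$ shows that $\mu_j(x)$ converges to a limit $g^*(x)$, with $|g^*(x)-\mu_j(x)|\le C2^{-\theta j}$. By \eqref{eq:lebesgue}, $g^*=g$ almost everywhere. For $x\ne y$ choose $j\ge0$ with $r_{j+2}\le\delta_\ba(x,y)<r_{j+1}$. Then \eqref{eq:chain} yields
\[
|g^*(x)-g^*(y)|\le C2^{-\theta j}\le C\bigl(\delta_\ba(x,y)/R\bigr)^\theta .
\]
So $g$ has a $\CC^{0,\theta}_{\delta_\ba}$ representative near $x_0$.

Conversely, any open set on which $g$ has a continuous representative is contained in $\Omega_0$. It follows that $\Omega_0$ is open and that $\Reg(u)\subset\Omega_0$. For every $\theta\in(0,1)$, the continuous representative of $g$ on $\Omega_0$ is locally of class $\CC^{0,\theta}_{\delta_\ba}$, and hence is of that class on each compact subset of $\Omega_0$. Any box compactly contained in $\Omega_0$ thus serves for all $\theta$ simultaneously, and $\Reg(u)=\Omega_0$. The directional statement follows from $\delta_\ba(x,x+he_j)=|h|^{a_j/A}$.
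\end{proof}

\end{document}
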